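\documentclass[reqno]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newcommand{\CWP}{\mathsf{CWP}}
\newcommand{\DET}{\mathsf{DET}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\UT}{\mathsf{UT}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\CL}{\mathsf{C}_=\mathsf{L}}
\newcommand{\SharpL}{\#\mathsf{L}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\rhs}{\mathsf{rhs}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Evaluating Circuits over Nilpotent Groups\\ by Counting Subwords}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
K\"onig and Lohrey proved that the compressed word problem for a finitely generated
nilpotent group lies in $\DET \subseteq \NC^2$, and that it is $\CL$-complete if the group is
torsion-free and nontrivial. A short proof of both statements is given. Whether a word
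represents the identity is decided by fixed linear equations and congruences in the numbers of
its short scattered subwords, and for a compressed word these numbers are $\SharpL$-functions.
The proof needs no arithmetic circuits, no reduction for finite group extensions, and no prior
result on circuits over finite groups.
\end{abstract}

\section{Introduction}

A circuit over a group describes a product of generators that may be exponentially longer
than the circuit itself. Deciding whether this product is the identity is known as
\emph{circuit evaluation} or as the \emph{compressed word problem}. Its parallel complexity
depends strongly on the group. Beaudry, McKenzie, P\'eladeau, and Th\'erien \cite{BMPT97}
showed that it is in $\DET \subseteq \NC^2$ for finite solvable groups and
$\mathsf{P}$-complete for all other finite groups. It is also $\mathsf{P}$-complete for
non-abelian free groups of finite rank \cite{Loh06}. For finitely generated (f.g.) nilpotent
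groups, polynomial time algorithms can be found in \cite{Loh14,MMNV15}.

K\"onig and Lohrey \cite{KL15,KL18} improved the last bound to $\DET$, and proved
$\CL$-completeness for nontrivial torsion-free f.g.\ nilpotent groups. The proof in \cite{KL15}
embeds a torsion-free group into a group of unitriangular matrices and translates the input
into an arithmetic circuit whose multiplication gates are arranged in layers. It then removes
subtraction, and eliminates the multiplications layer by layer by making copies of the circuit.
Torsion requires a second construction, which uses oracle queries to rewrite the input over a
subgroup of finite index, together with the theorem of \cite{BMPT97} on finite solvable groups.

In Section~\ref{sec-main} we prove both results without transforming the input at all.
There are two observations. First, the occurrences of a fixed scattered subword of length $k$
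in a compressed word can be counted by moving $k$ pebbles down the derivation tree
(Lemma~\ref{lem-count}). Second, multiplying out a product of unitriangular matrices expresses
its entries linearly in such counts (Lemma~\ref{lem-expand}). The same formula, read modulo
primes, takes care of torsion. Sections~\ref{sec-classes}--\ref{sec-slp} contain the definitions
and the results that we import. These are textbook facts on nilpotent groups and the
inclusion of $\SharpL$ in $\DET$. The further results of \cite{KL15}, on unbounded dimension,
finite extensions, polycyclic groups, and uncompressed words, are not treated here.

The ingredients have a history. The expansion in Lemma~\ref{lem-expand} goes back to Magnus
\cite{Mag35}; see \cite[Chapter~6]{Lot83}. Eilenberg \cite{Eil76} and Th\'erien \cite{The83}
described finite $p$-groups and finite nilpotent groups by modular subword counting.
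The closest precedent for our approach is the treatment of \emph{finite} nilpotent groups by
modular logspace counting classes in \cite{BMPT97}. Lemma~\ref{lem-count} should be seen as
an integer-valued form of that idea, and we claim no priority for it. The use of unitriangular
matrices, the sum of squares, and the idea of the lower bound are taken from \cite{KL15}.
Our contribution is to show that subword counting yields the whole theorem for infinite groups,
with or without torsion.

\section{Complexity classes} \label{sec-classes}

A function is in $\SharpL$ if it counts the accepting computations of a nondeterministic
logspace Turing machine that halts on every path, and hence runs in polynomial time.
A language is in $\CL$ if it has the form $\{x \mid f_1(x) = f_2(x)\}$ with
$f_1, f_2 \in \SharpL$. Completeness refers to logspace many-one reductions.

\begin{lemma}[folklore] \label{lem-poly}
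If $f_1, \ldots, f_s \in \SharpL$ and $F \in \Z[y_1, \ldots, y_s]$, then the language
$\{x \mid F(f_1(x), \ldots, f_s(x)) = 0\}$ is in $\CL$.
\end{lemma}

\begin{proof}
The class $\SharpL$ contains the constants $0$ and $1$. It is closed under sums (guess which
machine to run) and products (run one machine after the other). Write $F = F_1 - F_2$, where
$F_1$ and $F_2$ have nonnegative coefficients. Then both functions $F_i(f_1, \ldots, f_s)$
are in $\SharpL$.
\qed
\end{proof}
Cook's class $\DET \subseteq \NC^2$ consists of the problems that can be solved by uniform
$\NC^1$-circuits with oracle gates for the determinant of an integer matrix \cite{Coo85}.
It is closed under $\NC^1$-reductions. The following standard fact holds because the accepting
computations of a logspace machine can be counted by powering the adjacency matrix of its
configuration graph.

\begin{theorem}[\cite{AJ93,Coo85}] \label{thm-det}
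For every $f \in \SharpL$, the binary representation of $f(x)$ can be computed from $x$ in $\DET$.
\end{theorem}

\section{Matrices and groups} \label{sec-groups}

We write $\Z_q = \Z/q\Z$ for $q \geq 0$, so that $\Z_0 = \Z$. The \emph{unitriangular group}
$\UT_d(\Z_q)$ consists of the $(d \times d)$-matrices $\Id + N$ over $\Z_q$ where $N$ is
strictly upper triangular. Any product of $d$ strictly upper triangular $(d \times d)$-matrices
is zero.

A group $G$ is \emph{nilpotent} if the series $G_1 = G$, $G_{i+1} = [G_i, G]$ reaches the
trivial group. This property passes to quotients. We use the following classical facts.

\begin{theorem} \label{thm-groups}
Let $G$ be a f.g.\ nilpotent group.
\begin{enumerate}
\item[(a)] If $G$ is torsion-free, then it embeds into some $\UT_d(\Z)$
\cite[Theorem~17.2.5]{KM79}.
\item[(b)] $G$ has a torsion-free normal subgroup of finite index \cite[Theorem~17.2.2]{KM79}.
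\item[(c)] The elements of finite order form a normal subgroup $T$, and $G/T$ is torsion-free
\cite[5.2.7]{Rob96}.
\item[(d)] If $G$ is finite, then it is the direct product of its Sylow subgroups
\cite[5.2.4]{Rob96}.
\end{enumerate}
\end{theorem}

\section{Straight-line programs and subwords} \label{sec-slp}

A \emph{straight-line program} (SLP) $\mathcal{G} = (V, S, \rhs)$ over a finite alphabet $\Sigma$
has a list $V$ of variables and a start variable $S \in V$. For $A \in V$, the right-hand side
$\rhs(A)$ is a letter of $\Sigma$ or a product $BC$ of variables that are listed before $A$.
This format can be checked in logspace, so we only consider well-formed inputs.\footnote{The
results also hold if the variables come in arbitrary order and acyclicity has to be tested.
Let the machine of Lemma~\ref{lem-count} reject after $|V|$ rounds, and add the equation saying
that the graph of variables has no walk of length $|V|$. The number of these walks is a
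$\SharpL$-function.}

The \emph{derivation tree} of $\mathcal{G}$ has a root labelled $S$. A node labelled $A$ with
$\rhs(A) = BC$ has a left child labelled $B$ and a right child labelled $C$. A node labelled $A$
with $\rhs(A) = a \in \Sigma$ is a leaf and carries the letter $a$. The tree has height less than
$|V|$. Its leaves, read from left to right, spell the word $\val(\mathcal{G})$.

Let $G$ be a f.g.\ group, and fix a finite set $\Sigma$ that generates $G$ as a monoid, for
instance a set of group generators with their inverses. The \emph{compressed word problem}
$\CWP(G)$ is the set of all SLPs $\mathcal{G}$ over $\Sigma$ with $\val(\mathcal{G}) = 1$ in $G$.

For words $w = b_1 \cdots b_n$ and $u = a_1 \cdots a_k$, the number of occurrences of $u$ as a
scattered subword of $w$ is
\[
\binom{w}{u} = \bigl|\{ (i_1, \ldots, i_k) \mid 1 \leq i_1 < \cdots < i_k \leq n,\
b_{i_1} \cdots b_{i_k} = u \}\bigr| .
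\]

\section{The compressed word problem for nilpotent groups} \label{sec-main}

We begin with the torsion-free case.

\begin{theorem}[K\"onig and Lohrey \cite{KL15}] \label{thm-torsion-free}
If $G$ is a nontrivial torsion-free f.g.\ nilpotent group, then $\CWP(G)$ is $\CL$-complete.
\end{theorem}
The lower bound uses only one element of the group.

\begin{lemma} \label{lem-hard}
If a f.g.\ group $G$ has an element $g$ of infinite order, then $\CWP(G)$ is $\CL$-hard.
\end{lemma}

\begin{proof}
Let $f_1, f_2 \in \SharpL$ be given by machines $M_1, M_2$ with at most two choices per step,
and let $x$ be an input. Start with a fixed SLP that has variables with the values $g$, $g^{-1}$,
and $1$. For each configuration $c$ of $M_1$ on $x$ and each time $t$ up to the polynomial time
bound, add a variable $X_{c,t}$. If $c$ is accepting, give it the value $g$. Otherwise, let it be
the product of the $X_{c',t+1}$ over the successors $c'$ of $c$; at the time bound this product is
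taken to be empty. List the variables by decreasing $t$, and pad short right-hand sides with the
variable for $1$. By backward induction on $t$, the value of $X_{c,t}$ is $g^m$, where $m$ counts
the accepting computations from $c$ in the remaining time.

Do the same for $M_2$ with $g^{-1}$, and multiply the variables of the two initial configurations
at time $0$. The resulting SLP is computable in logspace. Its value $g^{f_1(x) - f_2(x)}$ is
trivial exactly if $f_1(x) = f_2(x)$.
\qed
\end{proof}
The upper bounds rest on the next two lemmas. The first involves no algebra, and the second
involves no compression.

\begin{lemma} \label{lem-count}
For every fixed nonempty word $u$, the function
$\mathcal{G} \mapsto \binom{\val(\mathcal{G})}{u}$ is in $\SharpL$.
\end{lemma}

\begin{proof}
Let $u = a_1 \cdots a_k$. Place $k$ pebbles on the root of the derivation tree. In each round,
every pebble that is not on a leaf moves to a nondeterministically chosen child. After fewer than
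$|V|$ rounds all pebbles are on leaves. Every $k$-tuple of leaves is reached by exactly one
sequence of choices.

To simulate this, the machine stores only the label of the node under each pebble and, for
$1 \leq i < k$, a flag from $\{=, <, >\}$. The $i$-th flag stays at $=$ as long as pebbles $i$ and
$i+1$ make the same moves. When they first move differently, it is permanently set to $<$ if
pebble $i$ goes left, and to $>$ otherwise. In the end, it is therefore $<$ exactly if the leaf
of pebble $i$ lies strictly to the left of the leaf of pebble $i+1$.

The machine accepts if all flags are $<$ and the $k$ leaves carry the letters $a_1, \ldots, a_k$,
respectively. So its accepting computations correspond bijectively to the occurrences of $u$ in
$\val(\mathcal{G})$. Since $k$ is fixed, it uses logarithmic space.
\qed
\end{proof}

\begin{lemma} \label{lem-expand}
Let $h : \Sigma^* \to \UT_d(\Z_q)$ be a monoid homomorphism. There are integer matrices $N_u$
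such that for all $w \in \Sigma^*$ we have, over $\Z_q$,
\begin{equation} \label{eq-expand}
h(w) - \Id = \sum_{1 \leq |u| < d} \binom{w}{u} N_u .
\end{equation}
\end{lemma}

\begin{proof}
For $a \in \Sigma$ choose a strictly upper triangular integer matrix $N_a$ with
$h(a) = \Id + N_a$ over $\Z_q$, and put $N_{a_1 \cdots a_k} = N_{a_1} \cdots N_{a_k}$.
For $w = b_1 \cdots b_n$, multiply out
\[
h(w) = (\Id + N_{b_1}) \cdots (\Id + N_{b_n}) .
\]
Besides $\Id$, we get one term $N_u$ for each occurrence of a nonempty scattered subword $u$ in
$w$. The terms with $|u| \geq d$ vanish.
\qed
\end{proof}

\noindent
{\it Proof of Theorem~\ref{thm-torsion-free}.}
Hardness is Lemma~\ref{lem-hard}. Theorem~\ref{thm-groups}(a) gives a homomorphism
$h : \Sigma^* \to \UT_d(\Z)$ such that $w = 1$ in $G$ if and only if $h(w) = \Id$. The latter holds
if and only if the squares of the entries of $h(w) - \Id$ sum to zero. By \eqref{eq-expand}, this
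sum is a fixed integer polynomial in the numbers $\binom{w}{u}$ with $1 \leq |u| < d$.
For $w = \val(\mathcal{G})$, these numbers are $\SharpL$-functions of $\mathcal{G}$ by
Lemma~\ref{lem-count}. Now Lemma~\ref{lem-poly} yields $\CWP(G) \in \CL$.
\qed

\medskip
\noindent
For groups with torsion, only the embedding has to change. The following is a routine
consequence of Theorem~\ref{thm-groups}.

\begin{lemma} \label{lem-embed}
Every f.g.\ nilpotent group $G$ embeds into $\prod_{q \in Q} \UT_d(\Z_q)$ for some $d \geq 1$ and
some finite set $Q$ consisting of $0$ and primes.
\end{lemma}

\begin{proof}
Let $H$ and $T$ be the normal subgroups from parts (b) and (c) of Theorem~\ref{thm-groups}.
Since $T \cap H = 1$, the group $G$ embeds into $G/T \times G/H$. By (a), the first factor embeds
into a unitriangular group over $\Z$. By (d), the second factor is a direct product of finite
$p$-groups for distinct primes $p$. A $p$-group of order $n$ embeds into $\GL_n(\Z_p)$ by
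permutation matrices. As $\UT_n(\Z_p)$ is a Sylow $p$-subgroup of $\GL_n(\Z_p)$, it contains a
conjugate of the image. Finally, pad with identity blocks to reach a common dimension $d$.
\qed
\end{proof}

\begin{theorem}[K\"onig and Lohrey \cite{KL15}] \label{thm-general}
If $G$ is a f.g.\ nilpotent group, then $\CWP(G) \in \DET$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem-expand} to each factor in Lemma~\ref{lem-embed}. This shows that $w = 1$ in
$G$ if and only if the numbers $\binom{w}{u}$ with $1 \leq |u| < d$ satisfy a fixed finite system of
linear equations over $\Z$ and linear congruences modulo primes. For $w = \val(\mathcal{G})$,
the binary representations of these numbers can be computed in $\DET$, by Lemma~\ref{lem-count}
and Theorem~\ref{thm-det}. Checking the system then takes a constant number of additions,
subtractions, zero tests, and tests for divisibility by fixed primes. All of these are in $\NC^1$.
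\qed
\end{proof}

\end{document}
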